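\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\imi}{\mathbf i}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On the Highest Attainable Order of Splitting Methods\\
for Stiff Parabolic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Splitting methods of ADI type lose accuracy on stiff problems, notably on
parabolic equations with time-dependent boundary values. We determine how much
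of this order reduction can be avoided. No such method, whatever its number of
steps and stages, has a stiff order greater than three. This bound already
holds, in the maximum norm, for smooth solutions of the 2D heat equation. For
unconditionally stable one-step methods the bound is two, and for arbitrary
non-commuting symmetric matrices it is one. All three bounds are sharp. Order
three is attained by a new three-step method, for any number of non-commuting
terms that satisfy an elliptic regularity condition. This covers diffusion
equations with variable coefficients in any dimension, without boundary
corrections.
\end{abstract}

\section{Introduction}
\label{Sect:Intro}

We are concerned with the time integration of stiff systems in $\R^M$,
\begin{equation}\label{eq:ODE}
u'(t)=F_0(t,u(t))+F_1(t,u(t))+\cdots+F_s(t,u(t)),\qquad 0\le t\le T,
\end{equation}
with $s\ge2$ and $u(0)$ given. The term $F_0$ is non-stiff, and
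\begin{equation}\label{eq:Fj}
F_j(t,v)=-A_jv+g_j(t)\qquad(j=1,\ldots,s),
\end{equation}
where the matrices $A_j$ are symmetric and positive semi-definite. We write
$A=A_1+\cdots+A_s$, and $\|\cdot\|$ is a (scaled) Euclidean norm with inner
product $(\cdot,\cdot)$. In the main example, $-A_j$ is a discrete diffusion
operator in the $j$-th coordinate direction, with mesh-width $h$, and $g_j$
carries the boundary values. Approximations $u_n\approx u(t_n)$ are sought at
$t_n=n\tau$, with step-size $\tau=T/N$.

\subsection{Splitting methods and their stiff order}
\label{Sect:Defs}

For the following definitions let $F_0(t,v)=g_0(t)$. A \emph{splitting method}
is any rule which, for each $N$, computes $u_N$ from $u(0)$ and finitely many
vectors $g_j^{(k)}(t)$, $t\in[0,T]$, by forming linear combinations and by at
most $\nu N$ operations
\begin{equation}\label{eq:Ops}
v\mapsto A_jv,\qquad v\mapsto(I+\gamma\tau A_j)^{-1}v
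\qquad\big(\gamma\in\C\setminus(-\infty,0],\ \ |\gamma|\ge\gamma_0\big).
\end{equation}
The integer $\nu$ and the number $\gamma_0>0$ are fixed. The sequence of
operations, the nodes $t$ and all coefficients may depend on $N$, but not on
the problem. The coefficients may be complex, and exact solution values on
$[0,T/2]$ may be supplied as starting values. This includes the classical
alternating direction implicit (ADI) methods, locally one-dimensional methods
with rational substeps, W-methods with approximate matrix factorization
(AMF-W) and multistep splitting methods; see \cite[Chap.\,IV]{HuVe03}. It also
includes any fixed number of extrapolations or deferred corrections of these.

Let $\fhi_j(t)=F_j(t,u(t))$, and let $\Lambda_k$ be the largest norm on $[0,T]$
of the derivatives of order at most $k$ of $u,\fhi_0,\ldots,\fhi_s$. For a PDE
with a smooth solution, $\Lambda_k$ stays bounded as $h\to0$. In the spirit of
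B-convergence theory \cite{HaWa96}, a method has \emph{stiff order $p$} on a
class of matrices $(A_1,\ldots,A_s)$ if there are $C,k,N_0$ such that
\begin{equation}\label{eq:StiffOrder}
\|u(T)-u_N\|\le C\Lambda_k\,\tau^p\qquad(N\ge N_0)
\end{equation}
for all problems with smooth $g_j$ and matrices in this class.

Without splitting there is no limit to $p$, as the Radau IIA methods show
\cite{HaWa96}. With splitting the known orders are low. For the
Peaceman--Rachford method, where $s=2$, Hundsdorfer \& Verwer \cite{HuVe89}
proved order one in general, and order two under a condition such as
boundedness of $A^{-1}A_1$. For Douglas-type methods with $s\ge3$, conditions
on products of the $A_j$ enter as well, and these may link $\tau$ to $h$
\cite{AHHP17}. Gonz\'alez-Pinto, Hairer \& Hern\'andez-Abreu \cite{GHH23}
showed that AMF-W methods for 2D diffusion problems can reach order
$2.25-\epsilon$ in the $L_2$-norm with time-dependent Dirichlet values, and
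$3.25-\epsilon$ with time-independent ones; see \cite{GHH24} for higher
dimensions. In the maximum norm, with time-dependent boundary values, the
orders found in \cite{GHH20,GoHe21} are two in 2D and one in higher dimensions,
up to logarithms. Better results have been obtained by modifying the methods at
the boundary \cite{SHV81,GHHip}, or when only one term is stiff
\cite{BHV26,Ha26}. For multistep methods, Hundsdorfer \& in\,'t\,Hout
\cite{HuHo18} proved convergence of any order under hypotheses that include
uniform power boundedness of the recursion. We will see that this hypothesis
excludes stiff orders above two.

This leaves the question whether the low orders are a defect of the methods
tried so far or of splitting itself. We know of no earlier method with a proven
stiff order above two, and of no upper bound that applies to all methods.
Sheng's barrier \cite{Sh89} gives no such bound, since it concerns the
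classical order of exponential splittings with positive coefficients.

\subsection{A three-step method with parallel corrections}

Our positive results hold for matrices that satisfy, with some $K\ge1$ and
$\mu\ge0$,
\begin{equation}\label{eq:Reg}
\sum_{j=1}^s\|A_jv\|^2\le K^2\,\|(A+\mu I)v\|^2\qquad(v\in\R^M).
\end{equation}
This is a discrete form of elliptic regularity. For commuting matrices it holds
with $K=1$, $\mu=0$, and for variable coefficients on a cube it still holds with
$K=1$.

Let $\gamma=\frac{6}{11}s$ and $0<r<1$. For $n\ge3$ and $j=1,\ldots,s$ we
compute
\begin{equation}\label{eq:Method}
\left\{
\begin{aligned}
v_{0,n}&=\tfrac{18}{11}u_{n-1}-\tfrac{9}{11}u_{n-2}+\tfrac{2}{11}u_{n-3}
+\tfrac{6}{11}\tau\big(3f_{0,n-1}-3f_{0,n-2}+f_{0,n-3}\big)\\
&\qquad+\tfrac{6}{11}\tau\sum_{i=1}^s\big(2f_{i,n-1}-f_{i,n-2}\big),\\
v_{j,n}&=v_{0,n}+\gamma\tau\big(F_j(t_n,v_{j,n})-2f_{j,n-1}+f_{j,n-2}\big)
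+r\,(v_{j,n-1}-u_{n-1})+c_j,\\[1mm]
u_n&=\tfrac1s\,(v_{1,n}+\cdots+v_{s,n}).
\end{aligned}\right.
\end{equation}
Here $f_{0,n}=F_0(t_n,u_n)$, and $f_{j,n}=F_j(t_n,v_{j,n})$ for $n\ge3$. The
starting values are approximations $u_i\approx u(t_i)$ and
$f_{j,i}\approx\fhi_j(t_i)$ for $i=0,1,2$, together with $v_{j,2}=u_2$. With
$\nabla$ the backward difference in the time index, the constant vectors $c_j$
are
\begin{equation}\label{eq:cj}
c_j=-\gamma\tau\Big(\nabla^2f_{j,2}-\frac1s\sum_{i=1}^s\nabla^2f_{i,2}\Big).
\end{equation}
They may be replaced by zero at the price of a logarithm in the error bound.
A step requires one solve with each $I+\gamma\tau A_j$, and these solves are
independent of each other.

The prediction $v_{0,n}$ is the BDF3 formula with quadratic extrapolation of
$F_0$ and linear extrapolation of the stiff terms. It is taken from Bruno \&
Cubillos \cite{BrCu16} and from \cite{HuHo18}; second differences in the
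splitting error already occur in Douglas \& Kim \cite{DoKi01}. Keeping one copy
of the solution per operator is a feature of Spingarn's method \cite{Sp83} and
of Abrashin's multicomponent schemes \cite{Ab99}. The new ingredient is the
memory term with factor $r$ close to one, which provides stability without
commutativity. A parameter with a similar purpose appears in the
implicit-explicit methods of \cite{RSSZ17}.

\subsection{Outline}

Section~\ref{Sect:Barriers} gives the upper bounds for the order. These are
three for all methods and two for power bounded methods
(Theorem~\ref{Thm:Barrier}), and one if no condition like (\ref{eq:Reg}) is
imposed (Theorem~\ref{Thm:One}). In Section~\ref{Sect:Accu} we prove that method
(\ref{eq:Method}) is stable and has stiff order three. Hence the highest
attainable order under (\ref{eq:Reg}) is exactly three.
Section~\ref{Sect:PDE} treats parabolic equations, with error bounds in the
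$L_2$-norm and the maximum norm. Section~\ref{Sect:Concl} lists some remaining
questions.

\section{Order barriers}
\label{Sect:Barriers}

It suffices to take $s=2$, since further terms can be set to zero. We will use
that $u_N$ is a rational function of degree $\Oh(N)$ in the matrices, and that
such functions obey inequalities of Markov--Bernstein type \cite{BoEr95}.
Arguments of this kind are familiar from the stability bounds for explicit
Runge--Kutta methods \cite[Chap.\,V]{HuVe03} and from complexity bounds for
linear equations \cite{Ne92}.

\subsection{Test problems}

Consider the heat equation
\begin{equation}\label{eq:Heat}
u_t=d_1u_{x_1x_1}+d_2u_{x_2x_2}+f(x_1,x_2,t),\qquad d_1,d_2\in[1,2],
\end{equation}
on the unit square with Dirichlet conditions. On a uniform grid, let $-A_j$ be
the three-point approximation to $d_j\partial^2/\partial x_j^2$, let $g_j$
contain the corresponding boundary values, and let $g_0$ be the restriction of
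$f$. Denote by $\X$ the set of $C^\infty$ functions on $[0,T]$ that vanish on
$[0,T/2]$. With $\chi\in\X$ and $b_j=x_j(1-x_j)/(2d_j)$, we fit the data to the
solutions
\begin{equation}\label{eq:Tests}
u^{[0]}=\chi(t),\qquad u^{[1]}=\chi(t)\,b_1,\qquad
u^{[2]}=\chi(t)\,b_2,\qquad u^{[3]}=\chi(t)\,b_1b_2 .
\end{equation}
There are no spatial errors, and all starting values are zero. The solution
$u^{[3]}$ has homogeneous boundary values. We say that a method has \emph{order
$p$ in the maximum norm for $u^{[l]}$} if there is an $N_0$ such that, for each
$\chi\in\X$,
\[
\|u(T)-u_N\|_\infty\le C_\chi\tau^p\qquad
\text{for all $N\ge N_0$, all $h$ and all $d_1,d_2\in[1,2]$}.
\]

Fix $N$ and consider the scalar problem with $A_j=a_j$. Let $G_j[\chi](a_1,a_2)$
be the value $u_N$ obtained from zero starting values when $g_j=\chi$ and the
other two source terms vanish. By induction over the operations
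(\ref{eq:Ops}), it has the form
\begin{equation}\label{eq:Rat}
\frac{\text{polynomial in }(a_1,a_2)}{q_1(a_1)\,q_2(a_2)},\qquad
q_j(a)=a\prod(1+\gamma\tau a),
\end{equation}
with one factor in the product for each solve with $A_j$. The extra factor $a$
is included for the functions $m_l$ below.

Let $\one$ be the grid function with all values one. On the grid we have
$b_j=A_j^{-1}\one$ and $b_1b_2=A_1^{-1}A_2^{-1}\one$. Moreover
$g_j=A_ju+\fhi_j$ with $\fhi_j=d_ju_{x_jx_j}$, and $g_0=u'-\fhi_1-\fhi_2$.
Therefore the error for $u^{[l]}$ is $u_N-u(T)=m_l(A_1,A_2)\one$, where, with
$w_j=1/a_j$,
\begin{equation}\label{eq:ml}
\begin{aligned}
m_0&=G_0[\chi']+a_1G_1[\chi]+a_2G_2[\chi]-\chi(T),\\
m_1&=G_0[\chi]+w_1\big(G_0[\chi']+a_2G_2[\chi]-\chi(T)\big),\\
m_2&=G_0[\chi]+w_2\big(G_0[\chi']+a_1G_1[\chi]-\chi(T)\big),\\
m_3&=(w_1+w_2)\,G_0[\chi]+w_1w_2\big(G_0[\chi']-\chi(T)\big).
\end{aligned}
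\end{equation}
These functions are again of the form (\ref{eq:Rat}), and
\begin{equation}\label{eq:m3}
m_3=w_2m_1+w_1m_2-w_1w_2m_0 .
\end{equation}

The functions $m_0,m_1,m_2$ are also the errors for the scalar problems with
\[
(u,\fhi_1,\fhi_2)=(\chi,0,0),\quad(w_1\chi,-\chi,0),\quad(w_2\chi,0,-\chi).
\]
For $a_1,a_2\ge1$ their $\Lambda_k$ are uniformly bounded. Stiff order $p$ on
scalar problems thus implies
\begin{equation}\label{eq:Pointwise}
|m_l(a_1,a_2)|\le C_\chi\tau^p\qquad(a_1,a_2\ge1,\ \ l=0,1,2).
\end{equation}

An error bound in the maximum norm gives a similar estimate for local averages
of $m_l$. Let $a\ge25\pi^2$ and $0<\kappa\le\frac18$. Write $a=d\pi^2k^2$ with
$k$ the largest odd integer such that $\pi^2k^2\le a$. Then $k\ge5$ and
$d\in[1,2]$. With $J=\lceil\kappa k\rceil$, put
\[
\psi(x)=\sum_{|i|<J}\Big(1-\frac{|i|}J\Big)\sin\big((k+2i)\pi x\big),\qquad
\lambda_i=\Big(1-\frac{|i|}J\Big)\frac{2}{\pi(k+2i)} .
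\]
The function $\psi$ is $\sin(k\pi x)$ times a Fej\'er kernel, so
$\int_0^1|\psi|\le1$. Further $\sum_i\lambda_i\ge J/(\pi k)\ge\kappa/\pi$. Let
$\mu_{a,\kappa}$ be the probability measure with masses proportional to
$\lambda_i$ at the points $a'=d\pi^2(k+2i)^2$. Since $|i|<\kappa k$,
\begin{equation}\label{eq:Supp}
\big|\sqrt{a/a'}-1\big|\le3\kappa\ \text{ on the support of }\mu_{a,\kappa},
\qquad\text{and }a'=a\ \text{ if }\ \kappa\sqrt a\le\pi .
\end{equation}
Carry out this construction for $(a_1,\kappa_1)$ and $(a_2,\kappa_2)$, and use
the resulting $d_1,d_2$ in (\ref{eq:Heat}). Take the discrete $L_2$ inner
product of $m_l(A_1,A_2)\one$ with $\psi_1(x_1)\psi_2(x_2)$ and let $h\to0$.
The sine functions are eigenvectors of $A_j$, with eigenvalues tending to the
points $a'$, and $\int_0^1\sin(k\pi x)\,dx=2/(\pi k)$ for odd $k$. Hence order
$p$ in the maximum norm for $u^{[l]}$ implies that $m=m_l$ satisfies
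\begin{equation}\label{eq:Avg}
\Big|\iint m\;d\mu_{a_1,\kappa_1}\,d\mu_{a_2,\kappa_2}\Big|
\le\frac{E}{\kappa_1\kappa_2}\qquad
\big(a_j\ge25\pi^2,\ \ 0<\kappa_j\le\tfrac18\big)
\end{equation}
with $E=\pi^2C_\chi\tau^p$. Clearly (\ref{eq:Pointwise}) implies (\ref{eq:Avg})
too.

\subsection{Estimates for rational functions}

\begin{Lem}\label{Lem:Bern}
Let $n\ge2$, and let $f$ be a rational function with at most $n$ poles, counted
with multiplicity and including $\infty$, none of them in $|y|<2$. If
$|f(y)|\le S(1+n|y|)$ on $[-1,1]$, then
\[
|f^{(i)}(y)|\le C_i\,S\,n^i(1+n|y|)\qquad(-\tfrac12\le y\le\tfrac12),
\]
where $C_i$ depends on $i$ only.
\end{Lem}

\begin{proof}
The map $y=(\xi-\xi^{-1})/(2\imi)$ takes the unit disc conformally onto the
complement of $[-1,1]$, and $y=\sin\theta$ for $\xi=e^{\imi\theta}$. In the
closed disc, $g(\xi)=f(y)$ has at most $n$ poles, all in $|\xi|\le\frac13$. Let
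$\mathcal B$ be the Blaschke product with these points as zeros, and let
$W=1+\frac n2(1-\xi^2)$. As $\Real(1-\xi^2)\ge0$, the function $W$ has no zeros
in the closed disc, and $|W|\ge(1+n|y|)/\sqrt2$ on the circle. The maximum
principle gives $|g\mathcal B|\le\sqrt2\,S|W|\le\sqrt2\,S(1+n|y|)$ in the disc.

If $0\le\Imag\theta\le\frac1{2n}$, then $|\xi|\ge1-\frac1{2n}$, and each factor
of $\mathcal B$ has modulus at least $(3|\xi|-1)/(3-|\xi|)\ge1-\frac1n$. So
$|\mathcal B|\ge\frac14$ and $|f(y)|\le4\sqrt2\,S(1+n|y|)$. These points $y$
fill an ellipse that contains $\pm1$ and the disc $|y|\le\frac1{2n}$. By
convexity it contains the disc of radius $\frac1{4n}$ around any point of
$[-\frac12,\frac12]$, and Cauchy's estimate completes the proof.
\end{proof}

For $m$ of the form (\ref{eq:Rat}), let $[m]_{ij}$ be the coefficient of
$w_1^iw_2^j$ in its Laurent expansion around $w_1=w_2=0$.

\begin{Lem}\label{Lem:Coef}
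Suppose $m$ has the form (\ref{eq:Rat}) and satisfies (\ref{eq:Avg}). Then, for
sufficiently small $\tau$, the expansion of $m$ contains no negative powers, and
\[
\big|[m]_{ij}\big|\le C_{ij}\,E\,\tau^{-3(i+j)}\qquad(i,j\ge0).
\]
The threshold for $\tau$ and the constants $C_{ij}$ depend on the method only
through $\nu$ and $\gamma_0$, and they do not depend on $m$ or $E$.
\end{Lem}

\begin{proof}
(i) First let $m(a)$ be a polynomial divided by $q_1(a)$ or $q_2(a)$, and
suppose $|\int m\,d\mu_{a,\kappa}|\le E/\kappa$ for all admissible $a,\kappa$.
The choice $\kappa=\pi/\sqrt a$ gives $|m(a)|\le E\sqrt a/\pi$ for large $a$.
Hence $m$ has no pole at $a=\infty$.

Put $c=4/\gamma_0$, $n=(2\nu+2)N$ and $f(y)=m\big(c/(\tau y^2)\big)$. The poles
of this even function lie at $\infty$ and at points with $y^2=-c\gamma$. So
Lemma~\ref{Lem:Bern} applies with
\[
S=\max_{0\le y\le1}\frac{|f(y)|}{1+ny} .
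\]
Let $0<y\le1$ and $a=c/(\tau y^2)$, which exceeds $25\pi^2$ for small $\tau$.
Take $\kappa=\kappa_0/(1+ny)$ with $\kappa_0=\min\{\frac18,\frac1{12C_1}\}$. By
(\ref{eq:Supp}), a convex combination of values $f(y')$ with
$|y'-y|\le3\kappa y\le3\kappa_0/n$ has modulus at most $E(1+ny)/\kappa_0$.

If $y\ge\frac14$, then $\kappa\sqrt a\le2\sqrt{c/\tau}/n\le\pi$ for small
$\tau$, so only $y'=y$ occurs. If $y<\frac14$, then $y'<\frac12$, and
Lemma~\ref{Lem:Bern} gives
\[
|f(y')-f(y)|\le6\kappa_0C_1S(1+ny)\le\tfrac12S(1+ny).
\]
In both cases $|f(y)|\le(E/\kappa_0+\frac12S)(1+ny)$, and therefore
$S\le2E/\kappa_0$. The coefficient of $a^{-i}$ in $m$ equals
$(c/\tau)^if^{(2i)}(0)/(2i)!$. By Lemma~\ref{Lem:Bern} it is bounded by a
multiple of $E\tau^{-i}n^{2i}$, hence by a multiple of $E\tau^{-3i}$.

(ii) In two variables, apply (i) to $a_1\mapsto\int m\,d\mu_{a_2,\kappa_2}$,
with $E/\kappa_2$ in place of $E$. It follows that the coefficient of $w_1^i$
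in $m$, as a function of $a_2$, satisfies the assumption of (i) with $E$
replaced by $CE\tau^{-3i}$ if $i\ge0$, and by $0$ if $i<0$. Now apply (i) once
more.
\end{proof}

\subsection{The barriers three and two}

A method will be called \emph{power bounded} if on scalar problems, with
$z=(\tau a_1,\tau a_2)$ and after a fixed number of starting steps, it is a
recursion
\[
Y_n=R(z)\,Y_{n-1}+\sum_iW_i(z)\,\tau^{k_i+1}g_{j_i}^{(k_i)}(t_n-\theta_i\tau)
\]
with $\|R(z)^n\|$ bounded uniformly for $n\ge0$ and $z_1,z_2\ge0$. Here $Y_n$
is a vector of fixed length containing $u_n$, the sum is finite, and $R,W_i$
are built from the operations (\ref{eq:Ops}), independently of $n$ and $N$.
Every one-step method with fixed coefficients and $|R(z)|\le1$ for
$z_1,z_2\ge0$ is of this type.

\begin{Thm}\label{Thm:Barrier}
Consider a splitting method. Let $p_*=2$ if it is power bounded, and $p_*=3$
otherwise.
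\begin{itemize}
\item[(a)] If it has stiff order $p$ on scalar problems, then $p\le p_*$.
\item[(b)] If it has order $p$ in the maximum norm for the solutions
$u^{[0]},u^{[1]},u^{[2]}$ of (\ref{eq:Heat}), then $p\le p_*$.
\item[(c)] If it has order $p$ in the maximum norm for the solutions $u^{[3]}$,
which vanish on the boundary, then $p\le2p_*$.
\end{itemize}
\end{Thm}

\begin{proof}
(i) Let $l\in\{0,1,2\}$ in cases (a), (b), and $l=3$ in case (c). Then $m_l$
satisfies (\ref{eq:Avg}) with $E=\Oh(\tau^p)$. By Lemma~\ref{Lem:Coef}, for
small $\tau$ and all $\chi\in\X$, it contains no negative powers of $w_1,w_2$,
and
\begin{equation}\label{eq:CoefBound}
[m_l]_{ij}=\Oh\big(\tau^{p-\beta(i+j)}\big)\qquad(i+j\le2)
\end{equation}
with $\beta=3$.

(ii) We show that for a power bounded method (\ref{eq:CoefBound}) holds with
any $\beta>2$. The entries of $R$ are bounded for $z_1,z_2\ge0$, so in each
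variable the degree of their numerators is at most that of the denominators.
Thus $R$ is analytic in $(1/z_1,1/z_2)$ near the origin. Its value $R_\infty$
there satisfies $\|R_\infty^n\|\le C_0$, and consequently
\[
\|R(z)^n\|\le C_0\exp\big(C_0\,n\,\|R(z)-R_\infty\|\big)=\Oh(1)
\qquad(|z_1|=|z_2|=N,\ \ n\le N).
\]
On this torus the $W_i$ and the data of the test problems are bounded by fixed
powers of $N$. Hence $m_l=\Oh(N^c)$ there, for some $c$. For large $N$ the
function $m_l$ is analytic on the polydisc $|w_j|\le\tau/N=\tau^2/T$, so the
same bound holds on the polydisc.

Let $\varrho=\tau^\beta$, and let $\mathcal P$ be the Taylor polynomial of
$m_l$ in $w$ of degree $D\ge2$. By Cauchy's estimates,
$m_l-\mathcal P=\Oh(N^c\tau^{(\beta-2)D})$ for $|w_j|\le2\varrho$. Fix $D$ such
that this is $\Oh(\tau^p)$, and let $S$ be the maximum of $|\mathcal P|$ on
$[0,\varrho]^2$. For $w\in(0,\varrho]^2$ use (\ref{eq:Avg}) with
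$\kappa_1=\kappa_2=\kappa$. By (\ref{eq:Supp}) the average involves only points
with $|w_j'-w_j|\le8\kappa\varrho$. All norms on the polynomials of degree $D$
in $w/\varrho$ are equivalent, and therefore
\[
S\le\Oh(\tau^p/\kappa^2)+C_D\,\kappa S .
\]
A sufficiently small fixed $\kappa$ gives $S=\Oh(\tau^p)$. Equivalence of norms
then yields (\ref{eq:CoefBound}).

(iii) In all three cases $m_3$ contains no negative powers, for any
$\chi\in\X$; in (a) and (b) this follows from (\ref{eq:m3}). We claim that the
same is true of $G_0[\chi]$. For fixed $N$, the exponents of $w_1$ in the
functions $G_0[\chi]$, $\chi\in\X$, are at least $-\nu N$. Suppose that the
smallest one is $-i<0$, and take a $\chi$ for which it occurs, with coefficient
$c(w_2)\not\equiv0$. Since also $\chi'\in\X$, formula (\ref{eq:ml}) shows that
$w_1^{-i}$ has the coefficient $w_2c(w_2)$ in $m_3$. This is a contradiction.
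The variable $w_2$ is treated in the same way.

Now fix $\chi\in\X$ with $\chi(T)=1$, and let $\widetilde m_3$ be the function
$m_3$ that belongs to $\chi'$. Comparing coefficients in (\ref{eq:ml}) gives
\[
[m_3]_{11}=[m_3]_{20}+[m_3]_{02}+\big[G_0[\chi']\big]_{00}-1,\qquad
[\widetilde m_3]_{10}=\big[G_0[\chi']\big]_{00},
\]
so that
\[
1=[m_3]_{20}+[m_3]_{02}-[m_3]_{11}+[\widetilde m_3]_{10}.
\]
In case (c) the right-hand side is $\Oh(\tau^{p-2\beta})$. In cases (a), (b) it
is $\Oh(\tau^{p-\beta})$, because (\ref{eq:m3}) expresses it in coefficients of
$m_0,m_1,m_2$ of degree at most one. Letting $\tau\to0$ we find $p\le2\beta$
and $p\le\beta$, respectively. For power bounded methods, let
$\beta\downarrow2$.
\end{proof}

\begin{Rem}[Scope of the result]
The bounds three and six require no stability assumption. The bound two in (a)
is attained by the methods in \cite{AHHP17,HuVe89}. The order $2.25-\epsilon$
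of \cite{GHH23} is no contradiction, since it combines the $L_2$-norm with
smoothness in space. Boundary corrections use more information than
(\ref{eq:Ops}) allows, so part (b) need not apply to corrected methods.
However, corrections that are computed linearly from the Dirichlet values alone
vanish for $u^{[3]}$, and then part (c) still applies.
\hfill$\Diamond$
\end{Rem}

\subsection{Arbitrary non-commuting matrices}

\begin{Thm}\label{Thm:One}
No splitting method has stiff order $p>1$ on the class of all pairs of
symmetric positive semi-definite $2\times2$ matrices.
\end{Thm}

\begin{proof}
Let $n_1=(0,1)^T$, $n_2=(\sin\theta,\cos\theta)^T$, $b=(1,0)^T$ and
$A_j=a\,n_jn_j^T$ with $a>0$. Take $u(0)=0$, $g_1=g_2=0$ and $g_0=\chi(t)b$,
where $\chi\in\X$ has integral one. Below, $C$ is independent of $a,\theta,N$.

We have $u^{(k)}(t)=\int_0^te^{-(t-t')A}\chi^{(k)}(t')\,b\,dt'$, and the
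eigenvalues of $A$ are $a(1\pm\cos\theta)\ge\frac12a\sin^2\theta$. Hence
\[
\|u^{(k)}(t)\|\le C\min\{1,\,(a\sin^2\theta)^{-1}\}.
\]
The vector $\fhi_j$ is a multiple of $n_j$, and $\fhi_1+\fhi_2=u'-\chi b$. So
$|\sin\theta|\,\Lambda_k\le C$. If the method has stiff order $p$, it follows
that $\Theta(\theta)=\sin\theta\cdot b^Tu_N$ satisfies
\[
|\Theta(\theta)|\le C\big(\tau^p+a^{-1/2}\big)\qquad(\theta\in\R).
\]
Each operation (\ref{eq:Ops}) with $j=2$ is a combination of $I$ and
$n_2n_2^T$ with coefficients independent of $\theta$. Thus $\Theta$ is a
trigonometric polynomial of degree at most $2\nu N+1$, and Bernstein's
inequality gives $|\Theta'(0)|\le(2\nu N+1)\max|\Theta|$.

On the other hand, for $\theta=0$ we have $A_jb=0$, $\Lambda_k\le C$ and
$u(T)=b$. Therefore $|\Theta'(0)-1|\le C\tau^p$. Letting $a\to\infty$ we obtain
$1\le CN\tau^p$ for all large $N$, and so $p\le1$.
\end{proof}

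\section{Stability and convergence of the three-step method}
\label{Sect:Accu}

In this section (\ref{eq:Reg}) is assumed, $N\ge3$, and with $L=K\sqrt s$ we
require
\begin{equation}\label{eq:Param}
0<1-r\le\frac1{4L^2},\qquad L\mu\tau\le\frac1{14}.
\end{equation}
For example, $r=\frac78$ is allowed if $s=2$, $K=1$. The condition on $\tau$
does not involve the stiffness, and it is void if $\mu=0$. Constants $C$ may
depend on $s,K,r,\mu,T$, but not otherwise on the matrices, nor on $M$ or $N$.

\subsection{Error recursions}

On $(\R^M)^s$ we use the inner product $\frac1s\sum_j(v_j,v_j')$. Let $P$ be
the orthogonal projection that replaces each component by the mean of all
components, and let $Q=I-P$. The range of $P$ is identified with $\R^M$. Put
\[
Z=\gamma\tau\operatorname{diag}(A_1,\ldots,A_s),\qquad
B=\tfrac6{11}\tau A,\qquad\mu_\tau=\tfrac6{11}\tau\mu .
\]
Then $B$ is the restriction of $PZP$ to the range of $P$, and by
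(\ref{eq:Reg}),
\begin{equation}\label{eq:Z}
Z=Z^T\ge0,\qquad\|QZv\|\le L\,\|(B+\mu_\tau)v\|\quad\text{if }v=Pv .
\end{equation}

Collect the $v_{j,n}$, $f_{j,n}$, $c_j$, $\fhi_j$ with $1\le j\le s$ in vectors
$v_n$, $f_n$, $c$, $\fhi$. Application of $P$ and $Q$ to the corrections in
(\ref{eq:Method}) gives
\begin{equation}\label{eq:PQ}
\begin{aligned}
(\alpha u)_n&=\gamma\tau Pf_n
+\tfrac6{11}\tau\big(3f_{0,n-1}-3f_{0,n-2}+f_{0,n-3}\big),\\
Qv_n-rQv_{n-1}&=\gamma\tau\nabla^2Qf_n+c,
\end{aligned}
\end{equation}
where $(\alpha u)_n=u_n-\frac{18}{11}u_{n-1}+\frac9{11}u_{n-2}-\frac2{11}u_{n-3}$.
This operator has the symbol
\[
\alpha(\zeta)=\tfrac1{11}(1-\zeta)(11-7\zeta+2\zeta^2).
\]
Let $e_n=(u(t_n)-v_{j,n})_{j=1}^s$ for $n\ge3$, and $e_n=0$ otherwise. Write
$\eps_n=Pe_n$ and $\eta_n=Qe_n$. For $n\ge3$ we have $\eps_n=u(t_n)-u_n$ and
$\gamma\tau(\fhi(t_n)-f_n)=-Ze_n$. Thus the errors satisfy
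\begin{subequations}\label{eq:Rec}
\begin{align}
(\alpha\eps)_n+PZe_n&=\rho_n,\label{eq:RecA}\\
\eta_n-r\eta_{n-1}+\nabla^2QZe_n&=\sigma_n,\label{eq:RecB}
\end{align}
\end{subequations}
with residuals $\rho_n=P\rho_n$ and $\sigma_n=Q\sigma_n$ that will be estimated
in Section~\ref{Sect:Global}. The matrix multiplying $e_n$ in the sum of these
equations is $I+Z$, so they determine $e_n$ uniquely.

\subsection{Stability}

We now study (\ref{eq:Rec}) for arbitrary residuals, with all sequences zero
for $n<0$. In view of Theorem~\ref{Thm:Barrier}, the recursion for the full
state $(e_n,Ze_n)$ cannot be expected to be power bounded. We will bound the
component $\eps_n$ directly.

Only the properties (\ref{eq:Z}) will be used. They are preserved when a
positive multiple of $I$ is added to $Z$, and the $e_n$ depend continuously on
$Z$. So we may assume that $B$ is positive definite. Then
\begin{equation}\label{eq:X}
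PZQ=(B+\mu_\tau)X\qquad\text{with}\quad\|X\|\le L .
\end{equation}

For $\zeta=e^{-\imi\omega}$ let $\lambda=1-\cos\omega$ and
$\delta=|1-\zeta|=\sqrt{2\lambda}$. A direct calculation gives
\begin{equation}\label{eq:alpha}
\Real\alpha=\tfrac2{11}\lambda^2(4\lambda-3),\qquad
\Imag\alpha=J\sin\omega,\qquad J=\tfrac1{11}(6+2\lambda+8\lambda^2).
\end{equation}
We first recall some standard properties of the BDF3 formula.

\begin{Lem}\label{Lem:BDF}
Let $z>0$. Then $\alpha+z$ has no zeros in $|\zeta|\le1$, and
$z/|\alpha+z|\le\sqrt{1+\lambda^3}$ on $|\zeta|=1$. The Taylor coefficients
$E_n(z)$ of $1/(\alpha(\zeta)+z)$ satisfy $|E_n(z)|\le C/(1+(n+1)z)$.
\end{Lem}

\begin{proof}
On the unit circle $\alpha$ is real only at $\zeta=\pm1$, where it is
non-negative. So no zero of $\alpha+z$ crosses the circle as $z>0$ varies, and
for large $z$ there is none inside.

If $\Real\alpha\ge0$, then $z/|\alpha+z|\le1$. Otherwise $\lambda<\frac34$, so
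that $|\Real\alpha|\le\frac6{11}\lambda^2$ and
$|\Imag\alpha|\ge\frac6{11}\sqrt\lambda$. In that case
$z/|\alpha+z|\le|\alpha|/|\Imag\alpha|\le\sqrt{1+\lambda^3}$.

The zeros of $\alpha$ other than $1$ have modulus $\sqrt{11/2}>2$. For
$z\le z_0$, with $z_0$ small, $\alpha+z$ therefore has a single zero
$\zeta_z=1+\frac{11}6z+\Oh(z^2)$ in $|\zeta|\le2$, and the residue theorem gives
$|E_n(z)|\le C\zeta_z^{-n}$. For $z\ge z_0$, compactness gives
$|\alpha+z|\ge cz$ on a fixed disc $|\zeta|\le1+c$ with $c>0$, so that
$|E_n(z)|\le Cz^{-1}(1+c)^{-n}$. Both estimates imply the stated bound.
\end{proof}

The symbol of the recursion (\ref{eq:Rec}) is the matrix polynomial
\[
\Phi(\zeta)=P\big(\alpha(\zeta)+Z\big)+Q\big(1-r\zeta+(1-\zeta)^2Z\big).
\]

\begin{Lem}\label{Lem:Symbol}
The matrix $\Phi(\zeta)$ is invertible for $|\zeta|\le1$. If $|\zeta|=1$,
$\zeta\ne1$, and $\Phi(\zeta)e=\rho+\sigma$ for complex vectors with
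$\rho=P\rho$, $\sigma=Q\sigma$, then
\begin{equation}\label{eq:Symbol}
\|Pe\|+\delta^{-1}\|Qe\|\le C\big(\delta^{-1}\|\rho\|+\delta^{-2}\|\sigma\|\big).
\end{equation}
\end{Lem}

\begin{proof}
Write $U=\|Pe\|$, $V=\delta^{-1}\|Qe\|$ and
$\Gamma=\delta^{-1}\|\rho\|+\delta^{-2}\|\sigma\|$. Divide the $Q$-component of
the equation by $(1-\zeta)^2=-\zeta\delta^2$, add the $P$-component, and take
the inner product with $e$. This gives
\[
\big|\alpha U^2+(r-e^{\imi\omega})V^2+(Ze,e)\big|\le\delta\,\Gamma(U+V).
\]
Since $(Ze,e)\ge0$, the real part yields
\begin{equation}\label{eq:Re}
(\Real\alpha)\,U^2+(\lambda-1+r)V^2\le2\,\Gamma(U+V).
\end{equation}
If $\lambda\le1$, then $|\sin\omega|\ge\delta/\sqrt2$, and the imaginary part
yields
\begin{equation}\label{eq:Im}
|JU^2-V^2|\le\sqrt2\,\Gamma(U+V).
\end{equation}
Note that $1-r\le\frac18$, because $L^2\ge2$. We show $U+V\le C\Gamma$ in three
ranges of $\lambda$.

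(i) For $\lambda\ge1$ the two coefficients in (\ref{eq:Re}) are at least
$\frac2{11}$ and $\frac78$, which suffices.

(ii) Let $2(1-r)\le\lambda\le1$. Then $\lambda-1+r\ge\frac12\lambda$, and
\[
\Real\alpha+\tfrac12\lambda J=\tfrac1{11}\lambda(12\lambda^2-5\lambda+3)
\ge\tfrac4{11}(1-r).
\]
Eliminating $V^2$ from (\ref{eq:Re}) by (\ref{eq:Im}) gives
$U^2\le C\Gamma(U+V)$. By (\ref{eq:Im}) the same bound holds for $V^2$.

(iii) Let $\lambda\le2(1-r)$. Then $\lambda\le\frac14$, $L\delta\le1$,
$J\le\frac7{11}$ and
$|\Imag\alpha|\ge\frac6{11}\sqrt{7/8}\,\delta\ge\frac12\delta$. By (\ref{eq:X}),
\[
Pe=(\alpha+B)^{-1}\big(\rho-(B+\mu_\tau)XQe\big).
\]
Here $\|(\alpha+B)^{-1}\|\le2/\delta$, and $\|(\alpha+B)^{-1}B\|\le1.01$ by
Lemma~\ref{Lem:BDF}. As $2L\mu_\tau\le0.08$, we get
\[
U\le2\Gamma+(1.01\,L\delta+2L\mu_\tau)V\le2\Gamma+1.1\,V .
\]
Insertion into (\ref{eq:Im}) gives $V^2\le0.77\,V^2+C\Gamma(\Gamma+V)$. Hence
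$V\le C\Gamma$ and $U\le C\Gamma$. This proves (\ref{eq:Symbol}).

(iv) By (\ref{eq:Symbol}), $\Phi$ is invertible on the unit circle away from
$\zeta=1$. Also $\Phi(1)=PZ+(1-r)Q$ is invertible, since $B$ is. The same
applies if $Z$ is replaced by $\theta Z+(1-\theta)(PZP+QZQ)$ with
$0\le\theta\le1$, because these matrices satisfy (\ref{eq:Z}) with the same
$B$. So the number of zeros of $\det\Phi$ in the disc does not depend on
$\theta$.

For $\theta=0$ the determinant is a product of factors $\alpha+z$ with $z>0$
and factors $1-r\zeta+z(1-\zeta)^2$ with $z\ge0$. The former are covered by
Lemma~\ref{Lem:BDF}. On the circle the latter equal
$-\zeta(r-e^{\imi\omega}+z\delta^2)$, which is never zero. They have no zero
inside for $z=0$, hence none for any $z\ge0$.
\end{proof}

\begin{Thm}\label{Thm:Stab}
Assume (\ref{eq:Reg}) and (\ref{eq:Param}). Let $\sigma_n=\sigma_n'+\sigma_n''$
with both parts in the range of $Q$. Then the solution of (\ref{eq:Rec})
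satisfies, for $0\le n\le N$,
\[
\|\eps_n\|\le C\sum_{k=0}^n\Big(\|\rho_k\|+N\|\nabla^2\sigma_k'\|
+\log N\,\|\nabla\sigma_k''\|\Big).
\]
\end{Thm}

\begin{proof}
By (\ref{eq:RecA}) and (\ref{eq:X}),
\begin{equation}\label{eq:Conv}
\eps_n=\sum_{k=0}^nE_{n-k}(B)\rho_k-\sum_{k=0}^nH_{n-k}\,\eta_k,\qquad
H_n=E_n(B)(B+\mu_\tau)X .
\end{equation}
Since $N\mu_\tau\le\mu T$, Lemma~\ref{Lem:BDF} gives $\|E_n(B)\|\le C$ and
$\|H_n\|\le C/(n+1)$ for $n\le N$. Write
$|y|_k=(\sum_{n=0}^k\|y_n\|^2)^{1/2}$. For $k\le N$, convolution with $(H_n)$
is uniformly bounded in this norm. For the part $E_n(B)BX$ this follows from
Parseval's identity and Lemma~\ref{Lem:BDF}, and the other part has terms of
norm at most $C/N$.

(i) Suppose that $\rho_0$ is the only non-zero residual. By
Lemma~\ref{Lem:Symbol}, the series $\sum\eta_n\zeta^n$ is analytic on the
closed unit disc and bounded by $C\|\rho_0\|$ on the circle. Hence
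$|\eta|_N\le C\|\rho_0\|$. Now (\ref{eq:Conv}) and the Cauchy--Schwarz
inequality give $\|\eps_n\|\le C\|\rho_0\|$.

(ii) Suppose that $\rho_n=0$ and $\sigma_n=\sigma_0$ for all $n\ge0$. Then
$\nabla e_n$ solves (\ref{eq:Rec}) with $\sigma_0$ as its only non-zero
residual. By Lemma~\ref{Lem:Symbol}, $(1-\zeta)^2\sum\nabla\eps_n\zeta^n$ is
bounded by $C\|\sigma_0\|$ on the circle, so that
$|\nabla^3\eps|_N\le C\|\sigma_0\|$. Since $\alpha$ contains the factor
$1-\zeta$, this gives $|\nabla^2\alpha\eps|_N\le C\|\sigma_0\|$.

Apply $\nabla^2$ to (\ref{eq:RecA}) and add (\ref{eq:RecB}):
\[
(\nabla^2\alpha\eps)_n+r\nabla\eta_n+(1-r)\eta_n+Z\nabla^2e_n=\sigma_0
\qquad(n\ge0).
\]
Take the inner product with $\nabla e_n$ and sum over $0\le n\le k$, where
$k\le N$. Using $\sum(Z\nabla^2e_n,\nabla e_n)\ge0$ and
$\sum(\eta_n,\nabla\eta_n)\ge\frac12\|\eta_k\|^2$, we obtain
\[
r\,|\nabla\eta|_k^2+\tfrac12(1-r)\|\eta_k\|^2
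\le\|\sigma_0\|\,\|\eta_k\|+C\|\sigma_0\|\,|\nabla\eps|_k .
\]
Convolution commutes with $\nabla$, so (\ref{eq:Conv}) gives
$|\nabla\eps|_k\le C|\nabla\eta|_k$. It follows that
$\|\eta_k\|\le C\|\sigma_0\|$ for all $k\le N$. Returning to (\ref{eq:Conv}),
we conclude
\begin{equation}\label{eq:Step}
\|\eps_n\|\le C\log N\,\|\sigma_0\|,\qquad
\sum_{n=0}^N\|\eps_n\|\le C\sqrt N\,|\eta|_N\le CN\|\sigma_0\| .
\end{equation}

(iii) For $\rho_n=0$ and $\sigma_n=(n+1)\sigma_0$, the solution consists of the
partial sums of the solution in (ii). So $\|\eps_n\|\le CN\|\sigma_0\|$ by
(\ref{eq:Step}). In the general case we have
\[
\sigma_n''=\sum_{k\le n}\nabla\sigma_k'',\qquad
\sigma_n'=\sum_{k\le n}(n-k+1)\nabla^2\sigma_k',
\]
and the theorem follows by superposition of shifted copies of the three special
cases.
\end{proof}

\subsection{Global error bounds}
\label{Sect:Global}

Let $F_0(t,\cdot)$ have a Lipschitz constant $\ell$, on which $C$ may now also
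depend. To include spatial truncation errors, we allow $u$ to satisfy
(\ref{eq:ODE}) only up to a defect of norm at most $\vartheta$. The size of the
starting errors is
\[
\eps_{\rm st}=\max_{0\le i\le2}\Big(\|u(t_i)-u_i\|
+\tau\sum_{j=1}^s\|\fhi_j(t_i)-f_{j,i}\|\Big).
\]

The residuals in (\ref{eq:Rec}) vanish for $n\le2$. For $n\ge3$ they are found
by inserting $u(t_n)$ and $\fhi_j(t_n)$ into (\ref{eq:PQ}). Because we have set
$e_n=0$ for $n\le2$, the starting errors contribute terms of norm at most
$C\eps_{\rm st}$ for $n=3,4,5$. Apart from these terms, the third-order
accuracy of BDF3 and of quadratic extrapolation gives
\[
\|\rho_n\|\le C\tau\Big(\Lambda_4\tau^3+\vartheta
+\sum_{i=1}^3\|\eps_{n-i}\|\Big),\qquad
\sigma_n=-\gamma\tau\,\nabla^2Q\fhi(t_n)-c .
\]
The residual $\sigma_n$ is only of size $\tau^3$. It is harmless because it
varies slowly, as in the cancellation arguments of \cite{HuVe03,HuHo18}. Put
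\[
\sigma_n'=-\gamma\tau\,Q\big(\nabla^2\fhi(t_n)-\nabla^2\fhi(t_2)\big)
\quad(n\ge3),\qquad\sigma_n'=0\quad(n\le2),
\]
and $\sigma_n''=\sigma_n-\sigma_n'$. Then
$\nabla^2\sigma_3'=-\gamma\tau Q\nabla^3\fhi(t_3)$, and
$\nabla^2\sigma_n'=-\gamma\tau Q\nabla^4\fhi(t_n)$ for $n\ge4$. Therefore
$N\sum_{n\le N}\|\nabla^2\sigma_n'\|\le C\Lambda_4\tau^3$.

For $n\ge3$, and apart from the starting terms, $\sigma_n''$ is the constant
vector $-\gamma\tau\nabla^2Q\fhi(t_2)-c$. Hence $\sum_n\|\nabla\sigma_n''\|$ is
at most $C\eps_{\rm st}$ with the choice (\ref{eq:cj}), and at most
$C(\eps_{\rm st}+\Lambda_4\tau^3)$ if $c=0$. With (\ref{eq:cj}),
Theorem~\ref{Thm:Stab} thus gives
\[
\|\eps_n\|\le C\big(\Lambda_4\tau^3+\vartheta+\eps_{\rm st}\log N\big)
+C\tau\sum_{k<n}\|\eps_k\| .
\]
The discrete Gronwall lemma now proves the following theorem.

\begin{Thm}\label{Thm:Conv}
Consider (\ref{eq:ODE}), (\ref{eq:Fj}) with $F_0$ Lipschitz continuous in its
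second argument, and assume (\ref{eq:Reg}) and (\ref{eq:Param}). Then method
(\ref{eq:Method}), (\ref{eq:cj}) satisfies
\[
\max_{0\le n\le N}\|u(t_n)-u_n\|
\le C\big(\Lambda_4\tau^3+\vartheta+\eps_{\rm st}\log N\big),
\]
where $C$ depends only on $s,K,r,\mu,\ell,T$. If the $c_j$ are replaced by zero,
this holds with $\Lambda_4\tau^3\log N$ instead of $\Lambda_4\tau^3$.
\end{Thm}

For $F_0=g_0(t)$, the derivatives of $u$ and $\fhi_j$ at $t=0$ are obtained
from (\ref{eq:ODE}) with a fixed number of products $A_jv$. Taylor polynomials
of degree three for $u$ and degree two for $\fhi_j$ then give starting values
with $\eps_{\rm st}\le C\Lambda_4\tau^4$. Started in this way,
(\ref{eq:Method}) is a splitting method in the sense of
Section~\ref{Sect:Defs}. Since all scalar problems satisfy (\ref{eq:Reg}),
Theorems~\ref{Thm:Barrier} and~\ref{Thm:Conv} combine to our main result.

\begin{Cor}\label{Cor:Main}
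For any $s\ge2$, $K\ge1$ and $\mu\ge0$, the highest stiff order of a splitting
method on the class (\ref{eq:Reg}) is exactly three. The same holds for the
class of commuting symmetric positive semi-definite matrices.
\end{Cor}

\begin{Rem}[Sharpness of Theorem~\ref{Thm:One}]
Order one is attained without (\ref{eq:Reg}), for any $s$, by a first-order
multicomponent scheme of the type found in \cite{Ab99,Sp83}. With $F_0=g_0(t)$
and $f_{j,0}=\fhi_j(0)$, let
\[
v_{j,n}=u_{n-1}+\tau\sum_{i=0}^sf_{i,n-1}
+s\tau\big(F_j(t_n,v_{j,n})-f_{j,n-1}\big),\qquad
u_n=\frac1s\sum_{j=1}^sv_{j,n}.
\]
Taking $\gamma=s$ in $Z$, $e_0=0$ and $\psi_n=QZe_n$, the error equations are
$\nabla\eps_n+PZe_n=\rho_n$ and $\eta_n+\nabla\psi_n=\sigma_n$, with residuals
of norm at most $C\Lambda_2\tau^2$. They imply
\[
(\nabla\eps_n,\eps_n)+(\nabla\psi_n,\psi_n)+(Ze_n,e_n)
=(\rho_n,\eps_n)+(\sigma_n,\psi_n).
\]
So $(\|\eps_n\|^2+\|\psi_n\|^2)^{1/2}$ grows by at most $C\Lambda_2\tau^2$ per
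step.
\hfill$\Diamond$
\end{Rem}

\section{Results for parabolic problems}
\label{Sect:PDE}

\subsection{Variable coefficients}

Consider on the unit cube $[0,1]^s$ the equation
\begin{equation}\label{eq:PDE}
u_t=\sum_{j=1}^s\big(d_j(x)\,u_{x_j}\big)_{x_j}+f(x,t,u)
\end{equation}
with time-dependent Dirichlet conditions. The $d_j$ are smooth and positive,
$f$ is globally Lipschitz in $u$, and the solution is assumed to be smooth on
$[0,1]^s\times[0,T]$. Let $D_j^\pm$ be the forward and backward difference
quotients on a uniform grid. For grid functions that vanish on the boundary,
put $A_jv=-D_j^-(d_jD_j^+v)$, with $d_j$ evaluated at the midpoints of the
edges. The boundary values go into $g_j$, and $f$ into $F_0$. In general these
$A_j$ do not commute. We use the discrete $L_2$-norm.

The next lemma is a discrete version of the classical acute angle inequality of
Ladyzhenskaya and Sobolevskii for elliptic operators.

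\begin{Lem}\label{Lem:Reg}
These matrices satisfy (\ref{eq:Reg}) with $K=1$ and with $\mu$ independent of
$h$.
\end{Lem}

\begin{proof}
Let $i\ne j$. The function $D_j^+v$ vanishes on the faces $x_i=0,1$, and
$D_i^+v$ vanishes on the faces $x_j=0,1$. Two summations by parts therefore
give
\[
(A_iv,A_jv)=h^s\sum D_j^+(d_iD_i^+v)\cdot D_i^+(d_jD_j^+v),
\]
where the sum runs over the grid squares in the directions $i,j$. Each factor
is a value of $d_i$ or $d_j$ times $D_i^+D_j^+v$, plus a term bounded by
$C(|D_i^+v|+|D_j^+v|)$. Since $d_i,d_j$ have a positive lower bound, Young's
inequality shows that each product is at least $-C(|D_i^+v|^2+|D_j^+v|^2)$.
Hence $(A_iv,A_jv)\ge-C(Av,v)$, and for a suitable $\mu$,
\[
\sum_j\|A_jv\|^2\le\|Av\|^2+2\mu(Av,v)\le\|(A+\mu I)v\|^2 .\qedhere
\]
\end{proof}

For the restriction of the PDE solution to the grid, $\Lambda_4$ is bounded
uniformly in $h$ and $\vartheta=\Oh(h^2)$. Theorem~\ref{Thm:Conv} therefore has
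the following consequence.

\begin{Cor}\label{Cor:PDE}
Apply method (\ref{eq:Method}), (\ref{eq:cj}) with $r=1-\frac1{4s}$ to
(\ref{eq:PDE}), in any dimension $s\ge2$, with starting errors
$\eps_{\rm st}=\Oh(\tau^4+\tau h^2)$. Then there are $C$ and $\tau_0>0$,
independent of $h$, such that
\[
\max_{0\le n\le N}\|u(t_n)-u_n\|\le C(\tau^3+h^2)\qquad(\tau\le\tau_0).
\]
\end{Cor}

\begin{Rem}[Domain decomposition]
Let $\psi_1,\ldots,\psi_s\ge0$ be a Lipschitz partition of unity, and let
$A_jv=-\sum_iD_i^-(\psi_jd_iD_i^+v)$ on an arbitrary set of grid points, as in
\cite{MPRW98}. Then $\|A_jv-\psi_jAv\|\le C(Av,v)^{1/2}$ and
$\sum_j\psi_j^2\le1$. So (\ref{eq:Reg}) holds with $K=\sqrt2$ and with $\mu$
independent of $h$, and Theorem~\ref{Thm:Conv} applies to this splitting too.
\hfill$\Diamond$
\end{Rem}

\subsection{Convergence in the maximum norm}

Finally we show that the bound three in Theorem~\ref{Thm:Barrier}(b) cannot be
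lowered.

\begin{Thm}\label{Thm:Max}
Consider (\ref{eq:PDE}) with constant $d_j$ and with $f=f(x,t)$. Apply method
(\ref{eq:Method}) with $r=1-\frac1{4s}$, $c_j=0$ and $\eps_{\rm st}=0$. Then,
for all $h$ and all $N\ge3$,
\[
\max_{0\le n\le N}\|u(t_n)-u_n\|_\infty\le C(\tau^3+h^2)(\log N)^{s+1}.
\]
\end{Thm}

\begin{proof}
(i) Let $R_j=(I+\gamma\tau A_j)^{-1}$. Let $m$ be a polynomial of degree at most
$N+1$ in each variable, with $|m|\le1$ on $[0,1]^s$. We claim that for smooth
functions $b$, restricted to the grid,
\begin{equation}\label{eq:Mult}
\|m(R_1,\ldots,R_s)\,b\|_\infty\le C(\log N)^s\,\|b\|_{C^{2s+1}} .
\end{equation}
In one dimension, summation by parts shows that the $k$-th discrete sine
coefficient of $b$ is at most $C\|b\|_{C^1}/k$ in modulus. The corresponding
eigenvalue of $R_1$ satisfies $r_k\le C/(\tau k^2)$. Markov's inequality
$|m'|\le2(N+1)^2$ then gives $|m(r_k)-m(0)|\le C\min\{1,N^3/k^2\}$, and so
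\[
\|m(R_1)b\|_\infty\le\|b\|_\infty
+C\|b\|_{C^1}\sum_{k\ge1}\frac1k\min\Big\{1,\frac{N^3}{k^2}\Big\}
\le C\log N\,\|b\|_{C^1}.
\]
For a product $b=b_1(x_1)\cdots b_s(x_s)$ we use this estimate in one variable
at a time, which gives the bound $C(\log N)^s\prod_j\|b_j\|_{C^1}$. A general
$b$ is extended to a smooth periodic function and expanded in its Fourier
series, whose terms are such products. This proves (\ref{eq:Mult}).

(ii) With $y_n=(I+Z)e_n$, the components of $e_n$ and $Ze_n$ are $R_jy_{j,n}$
and $(I-R_j)y_{j,n}$. The $R_j$ commute. Induction in (\ref{eq:Rec}) thus shows
that $\eps_n$ is a sum of terms $m(R_1,\ldots,R_s)b$, where $b$ runs through
the $\rho_k$ and the components of the $\nabla\sigma_k$ with $k\le n$. The $m$
are polynomials of degree at most $N+1$ that do not depend on the $A_j$.
Theorem~\ref{Thm:Stab}, applied to scalar problems with $\sigma'=0$, shows that
they are bounded by $C\log N$ on $[0,1]^s$.

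After a smooth extension of $u$ beyond the cube, these $b$ are restrictions of
smooth functions. The Taylor expansions of Section~\ref{Sect:Global} hold for
their spatial derivatives as well, so the sum of their $C^{2s+1}$-norms is
$\Oh(\tau^3+h^2)$. The result follows from (\ref{eq:Mult}).
\end{proof}

\section{Concluding remarks}
\label{Sect:Concl}

Order reduction in splitting methods of the form (\ref{eq:Ops}) cannot be
removed by adding stages, steps or complex coefficients. On problems with
elliptic regularity the best stiff order is three. Unconditionally stable
one-step methods stop at two, whereas a multistep method reaches three with one
solve per operator and step.

Several questions remain. We do not know whether the bounds six and four for
homogeneous boundary values in Theorem~\ref{Thm:Barrier}(c) are attained. That
theorem also does not cover methods with exact exponentials, or with implicit
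coefficients $\gamma$ that tend to zero with $\tau$. Method (\ref{eq:Method})
has been analyzed here for symmetric matrices that are constant in time. Its
behaviour with advection or with explicitly treated mixed derivatives, and its
efficiency in numerical tests, have yet to be studied.

\end{document}
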